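# A Short Computation of the Integral Cohomology of Cyclic Wreath Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leary determined the integral cohomology groups of $X^p\times_{C_p}EC_p$ for every CW-complex $X$ of finite type. We give a short proof of his theorem which treats all primes together. One explicit chain map takes the place of the spectral sequence, its higher differentials and its extension problems.

## 0. INTRODUCTION

Let $p$ be a prime, let $X$ be a CW-complex of finite type, and let the cyclic group $C_p$ permute the factors of $X^p$. If $X$ is a classifying space for a group $\Gamma$, then $X^p\times_{C_p}EC_p$ is one for the wreath product $\Gamma\wr C_p$. Over a field, the cohomology of this space is known from the work of Steenrod [6] and Nakaoka [4]. Their method also works over $\mathbb Z$ when $H^*(X)$ is torsion-free, as in Evens [1]. The effect of torsion was partly determined by Evens and Kahn [2], and the full additive answer is due to Leary [3, Theorems 4.2 and 4.2′]. His is the only complete proof that we know of.

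The problem reduces to finding the cohomology of $C_p$ with coefficients in the $p$th tensor power $D$ of a complex $\mathbb Z\xrightarrow{n}\mathbb Z$. For odd $p$, Leary computes the $E_2$-page of a spectral sequence and finds the differentials $d_3,d_5,\ldots,d_p$ when $n=1$. He carries these over to general $n$ by a comparison lemma, and then uses the $H^*(C_p)$-module structure to solve the extension problems. Two further spectral sequences deal with $p=2$.

We show instead that when $p$ divides $n$, the cochain complex in question splits up to quasi-isomorphism. One summand is the fixed subcomplex of $D$, and the others are copies of $\mathbb Z\xrightarrow{p}\mathbb Z$. The splitting is given by the single formula (2) below. After it there are no differentials to find and no extensions to solve.

Section 1 fixes notation and recalls two standard lemmas. Section 2 contains the splitting, which is the new step. Section 3 computes the cohomology of the fixed subcomplex, and Section 4 deduces the theorem. The reduction to two-term complexes is that of [2, 3]. The ideas of Section 3 are also Leary's: the comparison with $n=1$, the rank count and the dimension shift occur in his proofs of [3, Theorems 4.1 and 5.1]. We prove all of these steps here and assume no result of [2] or [3].

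## 1. NOTATION AND TWO STANDARD LEMMAS

We use the following conventions.

- $G=C_p$. Complexes are cochain complexes that are bounded below. A complex has *finite type* if its terms are finitely generated free abelian groups.

- For $n>0$, $C(n,e)$ is the complex with basis $u,v$ in degrees $e-1,e$, and with $du=nv$. The complex $C(0,e)$ has the single basis element $v$, in degree $e$. In both cases the cohomology is $\mathbb Z/n$, in degree $e$.

- $G$ acts on a $p$th tensor power by cyclic permutation, with the usual Koszul signs.

- $L_e$ is $\mathbb Z$ with a generator of $G$ acting by $(-1)^{(p-1)e}$. This is the $p$th tensor power of a copy of $\mathbb Z$ in degree $e$. The periodic resolution gives, for $i>0$,
$$H^i(G;L_e)=\begin{cases}\mathbb Z/p&\text{if } i\equiv (p-1)e \pmod 2,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

Let $S$ be a finite group, $W_*$ a free $\mathbb ZS$-resolution of $\mathbb Z$, and $D$ a complex of $\mathbb ZS$-modules. Write $T(D)$ for the total complex of
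$$T^{i,j}=\operatorname{Hom}_S(W_i,D^j).$$
Its differential is $\partial=\delta+d$, where $\delta$ raises $i$, and $d$ is $(-1)^i$ times the map induced by the differential of $D$. Its cohomology $H^*(S;D)$ is independent of $W_*$. The $j$th row $(T^{*,j},\delta)$ computes $H^*(S;D^j)$. In particular, the $\delta$-cocycles in column $0$ form a subcomplex of $T(D)$, namely the fixed subcomplex $D^S$.

If $C$ is the cellular cochain complex of $X$ and $W_*$ is the cellular chain complex of $EG$, then $T(C^{\otimes p})$ is the cellular cochain complex of $X^p\times_GEG$. So it suffices to compute $H^*(G;C^{\otimes p})$ for every complex $C$ of finite type.

**Lemma 1.1.** *Let $f$ be a filtration-preserving map between complexes with decreasing filtrations that are finite in each degree. If $f$ is a quasi-isomorphism on every graded piece, then $f$ is a quasi-isomorphism. In particular, an equivariant quasi-isomorphism $D'\to D$ induces an isomorphism $H^*(S;D')\cong H^*(S;D)$.*

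**Proof.** The mapping cone of $f$ has a filtration with exact graded pieces. Subtracting a coboundary therefore moves any cocycle one step further into the filtration, and after finitely many steps it becomes zero. For the last assertion, filter by columns and use the exactness of $\operatorname{Hom}_S(W_i,-)$. ∎

**Lemma 1.2.** *Let $C$ have finite type, and write $H^*(C)$ as a direct sum of non-zero cyclic groups $\mathbb Z/n(a)$ in degrees $e(a)$, for $a\in A$. Then $C'=\bigoplus_a C(n(a),e(a))$ is homotopy equivalent to $C$, and $H^*(G;C'^{\otimes p})\cong H^*(G;C^{\otimes p})$.*

**Proof.** Choose a cocycle $z_a$ generating the $a$th summand. If $n(a)>0$, also choose $y_a$ with $dy_a=n(a)z_a$. These elements define a quasi-isomorphism $f:C'\to C$. A quasi-isomorphism between complexes of free abelian groups is a homotopy equivalence [5, p. 167]. Hence the equivariant map $f^{\otimes p}$ is a homotopy equivalence of complexes of abelian groups, and Lemma 1.1 applies. ∎

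## 2. SPLITTING OFF THE FIXED SUBCOMPLEX

**Proposition 2.1.** *Let $D$ be a complex of $\mathbb Z$-torsion-free $\mathbb ZS$-modules, and let $m$ be a positive integer. Suppose that the differential of $D$ is divisible by $m$, and that $H^i(S;D^j)$ is finite and killed by $m$ for all $i>0$ and all $j$. Then*
$$H^k(S;D)\;\cong\;H^k(D^S)\oplus\bigoplus_{i>0}H^i(S;D^{k-i}),$$
*where the first summand is embedded by the inclusion $D^S\subseteq T(D)$.*

**Proof.** The complex $T=T(D)$ is torsion-free, and $dT\subseteq mT$. Decompose each group $H^i(S;D^j)$ with $i>0$ into cyclic summands. For a summand of order $q$, choose a $\delta$-cocycle $z\in T^{i,j}$ representing a generator, and choose $y\in T^{i-1,j}$ with $\delta y=qz$. Since $q$ divides $m$, the element $\partial y=qz+dy$ is divisible by $q$. The quotient is a $\partial$-cocycle because $T$ is torsion-free. So there is a chain map
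$$C(q,i+j)\longrightarrow T,\qquad u\longmapsto y,\qquad v\longmapsto \tfrac1q\,\partial y=z+\tfrac1q\,dy.\tag{2}$$
Adding these maps, one for each cyclic summand, to the inclusion of $D^S$ gives
$$f:\;D^S\oplus\bigoplus C(q,i+j)\longrightarrow T.$$

Give weight $j$ to the $j$th row of $T$. In the source, give weight $j$ to $(D^j)^S$ and to every complex $C(q,i+j)$ that came from $D^j$. Filter both sides by the subcomplexes of weight at least $s$. These filtrations are finite in each degree, and $f$ preserves them.

The term $\frac1q dy$ in (2) has weight $j+1$. On the $j$th graded piece, therefore, $f$ consists of the inclusion of $(D^j)^S$ in $(T^{*,j},\delta)$ and the maps $u\mapsto y$, $v\mapsto z$. This is a quasi-isomorphism by the choice of the elements $z$. By Lemma 1.1, so is $f$. ∎

**Remark.** Dividing a coboundary by $q$ is the classical construction of the Bockstein. Here it lifts each generator of order $q$ in a row to a class killed by $q$ in the total complex. This is why neither differentials nor extensions arise.

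## 3. THE COHOMOLOGY OF THE FIXED SUBCOMPLEX

Fix $n>0$ and $e$, and let $D=C(n,e)^{\otimes p}$. The module $D^{pe-j}$ has as a basis the words of length $p$ in $u$ and $v$ that contain $u$ exactly $j$ times. Up to sign, $G$ permutes the non-constant words freely. Hence the non-zero terms of $D$ are
$$D^{pe}=L_e,\qquad D^{p(e-1)}=L_{e-1},\qquad D^{pe-j}\cong(\mathbb ZG)^{\binom pj/p}\quad(0<j<p).\tag{3}$$

For $0\le j\le p-1$, put
$$g_e(j)=\frac1p\left(\binom{p-1}{j}+(-1)^{j+(p-1)e}(p-1)\right).$$
Also put
$$J_e=\{\,j : 0\le j\le p-2,\ \ j\equiv(p-1)e \!\!\pmod 2\,\}.$$

**Proposition 3.1.** *For $0\le j\le p-1$,*
$$H^{pe-j}(D^G)\cong\begin{cases}\mathbb Z/pn\oplus(\mathbb Z/n)^{g_e(j)-1}&\text{if } j\in J_e,\\ (\mathbb Z/n)^{g_e(j)}&\text{otherwise.}\end{cases}$$
*In all other degrees the cohomology of $D^G$ is zero.*

**Proof.** The complex $K=C(1,e)^{\otimes p}$ is exact, since $C(1,e)$ is contractible. Multiplying its differential by $n$ gives $D$. So if $Z_j$ and $B_j$ are the cocycles and coboundaries of $K^G$ in degree $pe-j$, then
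$$H^{pe-j}(D^G)=Z_j/nB_j.$$
We need only find the index of $B_j$ in $Z_j$ and the rank of $Z_j$.

Let $M_j$ be the module of cocycles in $K^{pe-j}$, so that $Z_j=M_j^G$. Then $M_0=L_e$ and $M_p=0$, and there are exact sequences
$$0\longrightarrow M_{j+1}\longrightarrow K^{pe-j-1}\longrightarrow M_j\longrightarrow0 .$$
Taking $j=p-1$ gives $M_{p-1}\cong L_{e-1}$ and $B_{p-1}=Z_{p-1}$. For $0\le j\le p-2$ the middle term is free, so the long exact cohomology sequences give
$$Z_j/B_j\cong H^1(G;M_{j+1})\cong\cdots\cong H^{p-1-j}(G;M_{p-1})\cong H^{p-1-j}(G;L_{e-1}).$$
By (1), the index of $B_j$ in $Z_j$ is $p$ if $j\in J_e$, and is $1$ otherwise.

In particular $B_j$ and $Z_j$ have the same rank. Taking fixed points in the same sequences now gives
$$\operatorname{rank}Z_j+\operatorname{rank}Z_{j+1}=\frac1p\binom p{j+1}\qquad(0\le j\le p-2).$$
By Pascal's rule, $g_e$ satisfies this recurrence. Also $\operatorname{rank}Z_0=\operatorname{rank}L_e^G=g_e(0)$. Thus $Z_j$ has rank $g_e(j)$.

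Finally, a subgroup of index $p$ in a finitely generated free abelian group is obtained from a suitable basis by multiplying one basis element by $p$. So $Z_j/nB_j$ is as stated. ∎

## 4. THE INTEGRAL COHOMOLOGY OF $X^p\times_{C_p}EC_p$

**Theorem 4.1** (Leary [3]). *Let $p$ be any prime and let $C$ be a complex of finite type. Write $H^*(C)$ as a direct sum of non-zero cyclic groups $\mathbb Z/n(a)$ in degrees $e(a)$, where $a\in A$ and $n(a)\ge0$. Then $H^*(C_p;C^{\otimes p})$ is the direct sum of the groups listed below. In b), c) and d) we write $n=n(a)$ and $e=e(a)$.*

*a) For each free $C_p$-orbit in $A^p$, choose a representative $(a_1,\ldots,a_p)$. Let $t=\sum e(a_i)$, let $h=\gcd(n(a_1),\ldots,n(a_p))$, and let $r$ be the number of $i$ with $n(a_i)\neq0$. If $r=0$, the orbit contributes $\mathbb Z$ in degree $t$. Otherwise it contributes $\binom{r-1}{j}$ copies of $\mathbb Z/h$ in degree $t-j$, for $0\le j\le r-1$.*

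*b) Each $a$ with $n=0$ contributes $\mathbb Z/p$ in degree $pe+i$ for every $i>0$ with $i\equiv(p-1)e \pmod 2$. If $(p-1)e$ is even, it also contributes $\mathbb Z$ in degree $pe$.*

*c) Each $a$ with $n>0$ coprime to $p$ contributes $(\mathbb Z/n)^{g_e(j)}$ in degree $pe-j$, for $0\le j\le p-1$.*

*d) Each $a$ with $n>0$ divisible by $p$ contributes:*

- *$\mathbb Z/pn\oplus(\mathbb Z/n)^{g_e(j)-1}$ in degree $pe-j$, for $j\in J_e$;*
- *$(\mathbb Z/n)^{g_e(j)}$ in degree $pe-j$, for the other $j$ with $0\le j\le p-1$;*
- *$\mathbb Z/p$ in degree $pe+i$, for every $i>0$ with $i\equiv(p-1)e\pmod 2$;*
- *$\mathbb Z/p$ in degree $p(e-1)+i$, for every $i>0$ with $i\equiv(p-1)(e-1)\pmod 2$.*

*In particular, this describes $H^*(X^p\times_{C_p}EC_p;\mathbb Z)$ in terms of $H^*(X;\mathbb Z)$ for every CW-complex $X$ of finite type.*

**Proof.** By Lemma 1.2 we may take $C=\bigoplus_aC(n(a),e(a))$. Then $C^{\otimes p}$ is a direct sum of $\mathbb ZG$-complexes $D$, one for each orbit in $A^p$. Only finitely many of them contribute to any one degree of $T(C^{\otimes p})$, so we may treat them separately.

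a) For a free orbit, $D$ is the direct sum of the $p$ translates of $B=\bigotimes_iC(n(a_i),e(a_i))$. Its terms are free $\mathbb ZG$-modules, and $D^G\cong B$. Proposition 2.1 with $m=1$ gives $H^*(G;D)\cong H^*(B)$. A tensor factor $C(0,e)$ only shifts degrees. For $n,n'>0$ with greatest common divisor $c$, the Künneth theorem and Lemma 1.2 give a homotopy equivalence
$$C(n,e)\otimes C(n',e')\simeq C(c,e+e')\oplus C(c,e+e'-1).$$
The stated multiplicities follow by induction on $r$.

The remaining orbits are the fixed points $(a,\ldots,a)$, for which $D=C(n,e)^{\otimes p}$.

b) Here $D$ is the single module $L_e$ in degree $pe$. It contributes $L_e^G$ and the groups (1).

c) Multiplication by $n$ is null-homotopic on $C(n,e)$, so $n$ kills $H^*(D)$. Hence $D\to D[1/p]$ is a quasi-isomorphism. The terms of $D[1/p]$ have no $G$-cohomology in positive degrees. Lemma 1.1 and Proposition 2.1 with $m=1$ therefore give $H^*(G;D)\cong H^*(D^G)[1/p]$. Now apply Proposition 3.1, noting that inverting $p$ turns $\mathbb Z/pn$ into $\mathbb Z/n$.

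d) The differential of $D$ is divisible by $p$, so Proposition 2.1 applies with $m=p$. By (3), $H^*(G;D)$ is the direct sum of $H^*(D^G)$, the groups $H^i(G;L_e)$ in degrees $pe+i$, and the groups $H^i(G;L_{e-1})$ in degrees $p(e-1)+i$, where $i>0$. These are given by Proposition 3.1 and (1). ∎

**Remarks.** For odd $p$, $g_e$ is the function $g$ of [3], the set $J_e$ is $\{0,2,\ldots,p-3\}$, and the congruences on $i$ say that $i$ is even. This gives [3, Theorem 4.2]. In the arXiv version, the multiplicity in part a) of that theorem is misprinted as $\binom r{j-1}$. The correct value $\binom{r-1}{j}$ appears earlier in the same section.

For $p=2$ and $e$ even, $(g_e(0),g_e(1))=(1,0)$ and $J_e=\{0\}$. For $p=2$ and $e$ odd, $(g_e(0),g_e(1))=(0,1)$ and $J_e$ is empty. Parts b)–d) then become the following table, which together with a) is [3, Theorem 4.2′].

| | $e$ even | $e$ odd |
|---|---|---|
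| $n=0$ | $\mathbb Z$ in degree $2e$; $\mathbb Z/2$ in degrees $2e+2,2e+4,\ldots$ | $\mathbb Z/2$ in degrees $2e+1,2e+3,\ldots$ |
| $n$ odd | $\mathbb Z/n$ in degree $2e$ | $\mathbb Z/n$ in degree $2e-1$ |
| $n>0$ even | $\mathbb Z/2n$ in degree $2e$; $\mathbb Z/2$ in degree $2e-1$ and in each degree $>2e$ | $\mathbb Z/n$ in degree $2e-1$; $\mathbb Z/2$ in each degree $\ge 2e$ |

Proposition 2.1 also applies to other permutation groups. Let $S\le\Sigma_l$, let $e$ be even, let $n$ be a positive multiple of $|S|$, and put $D=C(n,e)^{\otimes l}$. Then $D^{le-1}$ is the permutation module on $l$ points, and the differential sends each point to $nv^{\otimes l}$. So $H^{le}(D^S)=\mathbb Z/nl'$, where $l'$ is the greatest common divisor of the orbit lengths. Taking $m=|S|$, we see that the class of $v^{\otimes l}$ generates a direct summand of $H^{le}(S;D)$ of order $nl'$. This class is the $\alpha\wr1$ of [3], for $\alpha=[v]$. Thus the upper bound on its order in [3, Theorem 3.1] is attained whenever $W_*$ is a resolution and $|S|$ divides $n$.
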